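\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{theorem}[define]{Theorem}
\newtheorem{lemma}[define]{Lemma}
\newtheorem{corollary}[define]{Corollary}
\newtheorem{example}[define]{Example}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\REC}{\mathsf{REC}}
\newcommand{\RE}{\mathsf{RE}}

\title{Traps and computation in functional shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the shift spaces that can be generated from functional shifts with recursively enumerable (r.e.) languages. Namikawa and Hashimoto showed that the language of such a space need not be r.e. We prove that a shift space arises from an r.e.\ functional shift in finitely many generating steps iff it has a computable point and its traps, which describe its nonempty forward invariant clopen sets, form a $\Sigma^0_2$ set. Two steps always suffice, and one does not. One step suffices, with no change of entropy, for spaces with an adjoined sink and, up to conjugacy, for spaces with a horseshoe. In these two families, context sensitive and recursive functional shifts both generate exactly the spaces whose traps are r.e.
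\end{abstract}

\section{Introduction}

We give an exact description of the generating power of functional shifts at the top of the Chomsky hierarchy. A functional shift $\F$, introduced by Namikawa and Hashimoto \cite{NH}, is a shift space whose symbols are maps of a finite set to itself. It generates the shift space $X_\F$ of all solutions of $x_{i+1}=f_i(x_i)$ with $(f_i)\in\F$. One may regard $\F$ as a dynamics of rules and $X_\F$ as the resulting dynamics of states. If the symbols of $X_\F$ are read as maps in their turn, the operation can be repeated.

It is proved in \cite{NH} that generation never increases entropy, but that it can turn a recursively enumerable (r.e.) language into one that is not r.e. This second result rests on a single example, and does not say which shift spaces can be generated. The position of the generated language is also left open there when the language of $\F$ is context sensitive or recursive, unless all the maps are bijections.

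The complexity of asymptotic sets has been studied in several other settings. Hurd \cite{Hurd} found a cellular automaton whose limit language is not r.e. Rojas and Sablik \cite{RS} proved sharp $\Pi^0_2$ bounds for attractors of computable maps. Connected $\Pi^0_2$ compact sets are the accumulation sets of computable sequences with vanishing steps \cite{HS,GST}. The realization theorem closest to ours is due to Esnay, N\'u\~nez and T\"orm\"a \cite{ENT}: a chain mixing subshift is the generic limit set of a cellular automaton if its language is $\Delta^0_2$, or if its language is $\Pi^0_2$ and it contains a nonempty $\Pi^0_1$ subshift. These realization theorems assume some form of connectedness. To our knowledge the class introduced in \cite{NH} has not been determined.

We make no connectedness assumption, and then the complexity of the language is no longer the right measure. A finite solution of $x_{i+1}=f_i(x_i)$ can always be continued forward, so it cannot be abandoned once it has entered a region with no exit. We call such regions traps. Our main result, theorem \ref{main}, is the following.
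\begin{quote}
A shift space is obtained from a functional shift with r.e.\ language in finitely many generating steps, equivalently in two, iff it contains a computable point and its set of traps is $\Sigma^0_2$.
\end{quote}
The condition on traps implies that the language is $\Pi^0_2$. The converse holds for irreducible spaces and fails in general. Theorem \ref{onestep} gives exact criteria for a single step, at the context sensitive, recursive and r.e.\ levels, for two large families of spaces. The example of \cite{NH} is thereby strengthened in two directions. With two states and zero entropy, a \emph{context sensitive} functional shift can generate a language that is not r.e., and an r.e.\ one can generate a $\Pi^0_2$-complete language (corollary \ref{binary}).

Section \ref{s:def} fixes the definitions and shows that repeated generation stops growing at the second step. Section \ref{s:ent} constructs functional shifts from one-sided languages and controls their entropy. Section \ref{s:comp} decides which spaces admit such languages and derives the characterizations. Section \ref{s:disc} discusses the results and the cases that remain open.

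\section{Definition}\label{s:def}

We follow \cite{LM} for symbolic dynamics. Alphabets are finite, and shift spaces are two-sided and nonempty. We write $\sigma$ for the shift map, $\B_n(X)$ for the set of $n$-blocks of $X$, $\B(X)$ for its language, and $h(X)$ for its entropy. The $m$th higher block shift of $X$, which is conjugate to $X$, is $X^{[m]}$. A point $x$ is computable if $i\mapsto x_i$ is computable.

The classes of context sensitive, recursive and r.e.\ languages are denoted by $\CS\subset\REC\subset\RE$. We say that a shift space belongs to one of them if its language does. Each of these classes of shift spaces is closed under products and factors. For a factor, one guesses a preimage block, which is longer than the input by a constant only. The facts on computability that we use are listed in appendix \ref{app}.

\begin{define}[\cite{NH}]
Let $F$ be a set of maps from $\A$ to $\A$. A \emph{functional shift} on $\A$ is a shift space $\F\subset F^\Z$. An \emph{orbit} of $f\in\F$ is a sequence $x\in\A^\Z$ with $x_{i+1}=f_i(x_i)$ for all $i$. The \emph{generated shift} $X_\F$ is the shift space of all orbits of all points of $\F$.
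\end{define}

\begin{lemma}\label{orbits}
Every $f\in F^\Z$ has at least one and at most $|\A|$ orbits. Two distinct orbits of $f$ differ at all sufficiently negative coordinates. If $f$ is computable, so are its orbits.
\end{lemma}
\begin{proof}
Existence follows from compactness. Orbits that agree at one coordinate agree at all later ones, which gives the second assertion. Hence any finitely many orbits are pairwise distinct at some coordinate. So there are at most $|\A|$ of them, and all are distinguished at one coordinate $p$.

Let $f$ be computable and let $x$ be an orbit. From $x_p$ we compute $x_i$ for $i\ge p$ by iteration. For $i<p$, the sets $I_j=f_{i-1}\circ\cdots\circ f_{i-j}(\A)$ decrease, and by compactness they eventually equal the set of values taken by orbits at $i$. We may therefore search for a $j$ such that $f_{p-1}\circ\cdots\circ f_i$ sends exactly one element of $I_j$ to $x_p$. That element is $x_i$.
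\end{proof}

Let $\C$ be a class of shift spaces closed under bijective renaming of symbols. Let $G(\C)$ be the class of all $X_\F$ with $\F\in\C$. This class is again closed under renaming, so we can put $G^{j+1}(\C)=G(G^j(\C))$. Symbols that occur in no point are disregarded.

\begin{theorem}\label{tower}
We have $\C\subset G(\C)\subset G^2(\C)=G^j(\C)$ for all $j\ge2$. Moreover $G^2(\C)$ is the class of factors of members of $G(\C)$, and $1$-block factor codes suffice.
\end{theorem}
\begin{proof}
Let $\mathscr H$ be the class of factors of members of $G(\C)$.

First, every $1$-block image of a shift space $Z\subset D^\Z$ is generated by a renaming of $Z$. We use the device of \cite[theorem 4.4]{NH}. Let $\Phi:D\to\A$ be the block map, with $\A$, $D$ and $\{\delta\}$ disjoint. For $c\in D$ define $f_c$ on $\A\cup D\cup\{\delta\}$ by $f_c(c)=\delta$ and $f_c(s)=\Phi(c)$ for $s\ne c$. These maps are distinct and take no value in $D$. So the only orbit of $(f_{z_i})$ is given by $x_{i+1}=\Phi(z_i)$. In particular, every class is contained in its image under $G$.

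Next, let $\F\in\C$ act on $\A$. Rename each map $f$ as the map
\[
a_1\cdots a_r\longmapsto a_2\cdots a_rf(a_r)
\]
on $\A^r$. The renamed shift generates $X_\F^{[r]}$. Thus every member of $\mathscr H$ is a $1$-block image of a member of $G(\C)$, and $\mathscr H\subset G^2(\C)$.

Finally, let $Z\in\mathscr H$ be a functional shift on a set $D$. Write $Z=\phi(X_\F)$, where $\F\in\C$ and $\phi$ is induced by a $1$-block map $\Phi$. Rename each map $f$ of $\F$ as
\[
(a,d)\longmapsto\bigl(f(a),\Phi(a)(d)\bigr).
\]
The orbits of a renamed point are the pairs $(x,y)$ in which $x$ is an orbit of the original point and $y$ is an orbit of $\phi(x)$. Projecting to $y$ shows that $X_Z\in\mathscr H$. Hence $G(\mathscr H)\subset\mathscr H$, and $\mathscr H\subset G^2(\C)\subset G^j(\C)\subset\mathscr H$ for $j\ge2$.
\end{proof}

Finite solutions of $x_{i+1}=f_i(x_i)$ extend to the right, but perhaps not to the left. The next definition isolates this property.

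\begin{define}
A \emph{forward language} is a nonempty set $L\subset\A^*$ that is closed under subblocks and contains, with each $w$, a block $wa$ with $a\in\A$. Its \emph{core} $K(L)$ is the set of $x\in\A^\Z$ all of whose blocks lie in $L$. We put
\[
L^{(N)}=\{w \mid uw\in L\text{ for some }u\in\A^N\}.
\]
\end{define}

The $L^{(N)}$ are decreasing forward languages. By compactness $K(L)$ is a shift space and
\begin{equation}\label{core}
\B(K(L))=\bigcap_{N\ge0}L^{(N)}.
\end{equation}
Thus $K(L^{(N)})=K(L)$ for all $N$. For each fixed $n$, we have $L^{(N)}\cap\A^n=\B_n(K(L))$ when $N$ is large.

\begin{define}
A \emph{trap} of $X\subset\A^\Z$ is a pair $(n,U)$, with $n\ge1$ and $U\subset\A^n$, such that
\begin{itemize}
\item[(T1)] $U$ meets $\B(X)$;
\item[(T2)] if $a_0\cdots a_n\in\B(X)$ and $a_0\cdots a_{n-1}\in U$, then $a_1\cdots a_n\in U$.
\end{itemize}
The set of traps of $X$ is denoted by $\T(X)$.
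\end{define}

The conditions say that $\{x\in X\mid x_{[1,n]}\in U\}$ is nonempty and is mapped into itself by $\sigma$. So traps are finite codes for the clopen trapping regions of attractor theory \cite{Conley}.

\begin{lemma}\label{traplang}
Let $k\ge1$.
\begin{enumerate}
\item If $\T(X)$ is $\Sigma^0_k$, then $\B(X)$ is $\Pi^0_k$.
\item The converse holds if $X$ is irreducible.
\item If $\B(X)$ is $\Delta^0_k$, then so is $\T(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $w\in\A^n$ contain two different symbols, and put $U=\A^n\setminus\{w\}$. If $w\notin\B(X)$, then $(n,U)$ is a trap. If $w\in\B(X)$, choose $aw\in\B(X)$. The first $n$ symbols of $aw$ do not form $w$, so (T2) fails. It remains to treat the constant blocks. For each $a$, the set $\{n\mid a^n\in\B(X)\}$ is an initial segment of the natural numbers, and so is recursive.

(2) For irreducible $X$, the pair $(n,U)$ is a trap iff every block of $\A^n\setminus U$ lies outside $\B(X)$.

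(3) Conditions (T1) and (T2) ask finitely many questions about $\B(X)$.
\end{proof}

\section{Entropy}\label{s:ent}

Every functional shift satisfies $h(X_\F)\le h(\F)$ \cite[theorem 3.1]{NH}. In this section we realize cores as generated shifts, with equality in two cases.

Let $L$ be a forward language over $\A$, and let $\sharp$ be a new symbol. The blocks $\sharp^jw$, with $j\ge0$ and $w\in L$, are closed under subblocks and extend in both directions. They form the language of a shift space $\widehat L$. In $\widehat L$ a symbol of $\A$ is never followed by $\sharp$, and the points without $\sharp$ are exactly those of $K(L)$. If $L$ is in $\CS$, $\REC$ or $\RE$, then so is $\widehat L$.

The next lemma is a form of the known fact that a factorial language and its extendable part have the same growth rate \cite{Shur}.

\begin{lemma}\label{entropy}
$h(\widehat L)=h(K(L))$.
\end{lemma}
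\begin{proof}
Put $X=K(L)\subset\widehat L$. Given $r\ge1$, choose $N$ with $L^{(N)}\cap\A^r=\B_r(X)$. After its first $N$ symbols, a block of $L$ consists of blocks of $\B_r(X)$ and a remainder shorter than $r$. Hence
\[
|\B_n(\widehat L)|\le(n+1)|\A|^{N+r}|\B_r(X)|^{n/r}.
\]
So $h(\widehat L)\le\frac1r\log_2|\B_r(X)|$, and we let $r\to\infty$.
\end{proof}

By lemma \ref{orbits}, points of a functional shift that contain $\sharp$ must still have an orbit. We therefore run a second track beside the first.

\begin{lemma}\label{tracks}
Let $m\ge1$, and let $J\subset\widehat L\times\A^\Z$ be a shift space that projects onto $\widehat L$. Let $Y$ be its second projection. Suppose that
\[
x_{[i,i+m-1]}\ne y_{[i,i+m-1]}\qquad\text{for all }(x,y)\in J,\ i\in\Z.
\]
Then some factor $\F$ of $J$ is a functional shift on $\A^m$ with $X_\F=(K(L)\cup Y)^{[m]}$.
\end{lemma}
\begin{proof}
Write $\bar x_i=x_{[i,i+m-1]}$, and define $\bar y_i$ likewise. For $s\in\A^m$ put
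\[
f_i(s)=\begin{cases}\bar x_{i+1}&\text{if }s=\bar x_i,\\ \bar y_{i+1}&\text{otherwise.}\end{cases}
\]
This is a map on $\A^m$, because $\bar x_i\in\A^m$ implies $\bar x_{i+1}\in\A^m$. The assignment $(x,y)\mapsto f$ is a sliding block code. Let $\F$ be its image.

The sequence $\bar y$ is an orbit of $f$, and so is $\bar x$ when $x\in K(L)$. Conversely, an orbit $s$ has $s_i\in\{\bar x_i,\bar y_i\}$ for all $i$, and $s_{i+1}=\bar x_{i+1}$ iff $s_i=\bar x_i$. Hence $s=\bar y$ or $s=\bar x$. In the second case $x$ has no $\sharp$, so $x\in K(L)$.
\end{proof}

For a new symbol $\delta$, we call $X^\delta=X\cup\{\delta^\infty\}$ the space $X$ \emph{with a sink}. We say that $X$ has a \emph{horseshoe} if $\{u,v\}^*\subset\B(X)$ for two distinct blocks $u,v$ of equal length. This holds whenever $X$ contains a shift of finite type of positive entropy.

\begin{theorem}\label{realize}
Let $\C$ be $\CS$, $\REC$ or $\RE$, and let $X=K(L)$ for a forward language $L\in\C$.
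\begin{enumerate}
\item There is $\F\in\C$ with $X_\F=X^\delta$ and $h(\F)=h(X)$.
\item If $X$ has a horseshoe, there are $m\ge1$ and $\F\in\C$ with $X_\F=X^{[m]}$ and $h(\F)=h(X)$.
\item If $X$ contains a shift space $Y\in\C$, then $X\in G^2(\C)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply lemma \ref{tracks} over $\A\cup\{\delta\}$, with $m=1$ and $J=\widehat L\times\{\delta^\infty\}$. Then $\F$ is a factor of $\widehat L$, so $\F\in\C$. By lemma \ref{entropy},
\begin{equation}\label{equal}
h(X)=h(X_\F)\le h(\F)\le h(\widehat L)=h(X).
\end{equation}

(2) Let $\ell=|u|=|v|$. Given $x\in\widehat L$, choose one of the $\ell$ partitions of $\Z$ into intervals of length $\ell$. On each interval let $y$ read $v$ if $x$ reads $u$, and let $y$ read $u$ otherwise. Then $y\in X$, and $x$ and $y$ differ in every window of length $m=2\ell-1$. The set $J$ of all these pairs is a factor of the product of $\widehat L$ with a periodic orbit. Thus $J\in\C$ and $h(J)\le h(\widehat L)$. Lemma \ref{tracks} gives $\F$, and (\ref{equal}) holds again.

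(3) Let $Y'$ be a copy of $Y$ over an alphabet disjoint from $\A$. Lemma \ref{tracks}, with $m=1$ and $J=\widehat L\times Y'$, gives $X\cup Y'\in G(\C)$. This space has $X$ as a factor, so theorem \ref{tower} applies.
\end{proof}

\section{Computation in generated shifts}\label{s:comp}

It remains to find which shift spaces are cores of forward languages in a given class. We first obtain a necessary condition, and then show that it is sufficient.

\subsection{Necessary conditions}

\begin{lemma}\label{nec}
Let $\C$ be $\REC$ or $\RE$. Every $X\in G^2(\C)$ contains a computable point and is the core of a forward language in $\C$.
\end{lemma}
\begin{proof}
By theorem \ref{tower}, $X=\phi(X_\F)$, where $\F\in\C$ acts on a set $\A$ and $\phi$ is induced by a $1$-block map $\Phi$ on $\A$. Searching an enumeration of $\B(\F)$, we can extend a block on both sides again and again. This gives a computable point of $\F$. Its orbits are computable by lemma \ref{orbits}, and so are their images in $X$.

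Let $L$ consist of the blocks $\Phi(x_1)\cdots\Phi(x_n)$, $n\ge0$, such that
\[
x_0\in\A,\qquad f_0\cdots f_{n-1}\in\B(\F),\qquad x_{i+1}=f_i(x_i)\quad(0\le i<n).
\]
This is a forward language in $\C$, and $X\subset K(L)$. Let $z\in K(L)$. For each $n$ there are $f\in\F$ and $x\in\A^\Z$ with $x_{i+1}=f_i(x_i)$ and $\Phi(x_i)=z_i$ for $|i|\le n$. A limit point of these pairs shows that $z\in X$.
\end{proof}

\begin{lemma}\label{trapsre}
For every forward language $L$, the set $\T(K(L))$ is r.e.\ relative to $L$.
\end{lemma}
\begin{proof}
Put $X=K(L)$. We claim that $(n,U)\in\T(X)$ iff, for some $N$, conditions (T1) and (T2) hold with $L^{(N)}$ in place of $\B(X)$. For a given $N$ this is decidable from $L$, so the claim proves the lemma.

If $(n,U)$ is a trap, take $N$ so large that $L^{(N)}$ and $\B(X)$ agree at lengths $n$ and $n+1$.

Conversely, suppose that the conditions hold for $L^{(N)}$. Then (T2) holds for its subset $\B(X)$. Extend a block of $U\cap L^{(N)}$ to a right-infinite sequence whose blocks all lie in $L^{(N)}$. Every $n$-block of this sequence is in $U$. One of them occurs infinitely often, and so lies in $L^{(M)}$ for every $M$. By (\ref{core}) it belongs to $\B(X)$, which proves (T1).
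\end{proof}

\subsection{Context sensitive and recursive sets}

For the converse we let sequences approach $X$ through finer and finer approximations. The traps tell us which blocks to discard, so that no sequence gets stuck on the way. Making the approach slow then reduces the memory needed.

\begin{theorem}\label{reccore}
For a shift space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is the core of a context sensitive forward language.
\item $X$ is the core of a recursive forward language.
\item $\T(X)$ is r.e.
\end{enumerate}
The equivalence of (2) and (3) also holds relative to any oracle.
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by lemma \ref{trapsre}. Assume (3).

\emph{Step 1: approximations with no dead ends.}
By lemma \ref{traplang} we can fix an algorithm that enumerates $\A^*\setminus\B(X)$. Let $E_n$ be the set of $n$-blocks none of whose subblocks is enumerated in the first $n$ steps. Then $\B_n(X)\subset E_n$, and every $j$-block occurring in a member of $E_n$ lies in $E_j$.

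For $n\ge1$, form the graph on $E_n$ with an edge from $a_0\cdots a_{n-1}$ to $a_1\cdots a_n$ whenever both blocks are in $E_n$. Let $R(v)$ be the set of vertices reachable from $v$, including $v$. Put
\[
V_n=\{v\in E_n\mid R(v)\cap\B_n(X)\ne\emptyset\},\qquad V_0=\{\epsilon\},\qquad V=\bigcup_nV_n,
\]
where $\epsilon$ is the empty block.

The set $V$ is recursive. Indeed, for $v\in E_n$ the pair $(n,R(v))$ satisfies (T2), because $\B_n(X)\subset E_n$. So $v\in V$ iff $(n,R(v))\in\T(X)$, which is an r.e.\ condition. On the other hand, $v\notin V$ iff every member of the finite set $R(v)$ lies outside $\B(X)$, which is also r.e.

A block $v\in\A^n$ lies in $V$ iff it is a prefix of a sequence $z=z_1z_2\cdots$ that has all its $n$-blocks in $E_n$ and has a tail occurring in a point of $X$. It follows that all $n$-blocks of such a $z$ lie in $V$, that $V$ is closed under subblocks, and that $\B(X)\subset V$. Using a shortest path from $v$ to $\B_n(X)$, we can make the tail start at position $|\A|^n$ or earlier. Taking the prefix $z_1\cdots z_{n+r}$, we obtain the following.
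\begin{itemize}
\item[$(*)$] If $v\in V_n$ and $r\ge|\A|^n$, there is $w\in\A^r$ such that all $n$-blocks of $vw$, and its last $(n+1)$-block, lie in $V$.
\end{itemize}

\emph{Step 2: the forward language.}
Take a deterministic Turing machine that writes out the finite lists $V_0,V_1,\ldots$ in order and gives signals at times $t_1<t_2<\cdots$. Put $t_0=0$. By inserting idle steps, we arrange that for $n\ge1$
\[
t_n\ge t_{n-1}+|\A|^n\quad\text{and}\quad V_0,\ldots,V_{n+1}\text{ are complete at time }t_n.
\]
Let $\lambda(t)=\max\{n\mid t_n\le t\}$, so that $\lambda(t)\le t$. Call a finite or infinite sequence $z_1z_2\cdots$ \emph{admissible} if, at each of its positions $t$, the block of length $\lambda(t)$ ending at $t$ lies in $V$. Let $L$ be the set of prefixes of infinite admissible sequences.

Since $\lambda$ is nondecreasing and $V$ is closed under subblocks, deleting the first symbol preserves admissibility. Every right half of a point of $X$ is admissible. So $L$ is a forward language and $X\subset K(L)$.

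Let $w\notin\B(X)$. Choose $n\ge|w|$ such that $w$ is enumerated within $n$ steps. No member of $V$ of length at least $n$ contains $w$. So in an admissible sequence no occurrence of $w$ ends at a position $t\ge t_n$. Thus $w\notin L^{(t_n)}$, and (\ref{core}) gives $K(L)=X$.

\emph{Step 3: recognition in linear space.}
By $(*)$, an admissible block of length $m$ with
\begin{equation}\label{room}
t_n\le m\le t_{n+1}-|\A|^n
\end{equation}
extends to an admissible block of length $t_{n+1}$. This applies to $m=t_n$. By induction, every admissible block whose length is one of the $t_n$ lies in $L$. Hence so does every admissible block satisfying (\ref{room}).

Inputs shorter than $t_1$ are handled by a finite table. On an input $w$ of length $m\ge t_1$, simulate the machine for $2m$ steps and mark the signal times on a tape. This takes space $O(m)$. It gives $\lambda$ on $[0,2m]$ and the lists $V_0,\ldots,V_{n+1}$, where $n=\lambda(m)$. There are two cases.
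\begin{itemize}
\item If $t_{n+1}>2m$, then $t_{n+1}-m>m\ge t_n\ge|\A|^n$. So (\ref{room}) holds, and $w\in L$ iff $w$ is admissible.
\item If $t_{n+1}\le2m$, then $w\in L$ iff $w$ has an admissible extension of length $t_{n+1}$. We try the extensions one at a time.
\end{itemize}
Both tests take space $O(m)$. Hence $L$ is context sensitive, which proves (1).

If $\T(X)$ is r.e.\ relative to an oracle, the same construction makes $L$ recursive in that oracle. Lemma \ref{trapsre} gives the converse.
\end{proof}

\subsection{Recursively enumerable sets}

The next lemma removes a halting oracle. As in the realization theorems of \cite{HS,ENT}, we follow computable approximations to a set that is not computable. Their errors appear only near the beginning of a sequence, where the core does not see them.

\begin{lemma}\label{limit}
For every $\Delta^0_2$ forward language $L$ there is an r.e.\ forward language $L'$ with $K(L')=K(L)$.
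\end{lemma}
\begin{proof}
By the limit lemma there are uniformly recursive sets $L_s$ converging pointwise to $L$. Replace $L_s$ by the set of blocks all of whose nonempty subblocks lie in $L_s$. Convergence is preserved, and now $L_s$ contains $\epsilon$ and is closed under subblocks.

For each $s$ and each $w\in L_s$ with $|w|\le s$, define an infinite sequence $z$ beginning with $w$ as follows. Suppose that $z_1\cdots z_t$ is defined, with $t\ge|w|$. Let $z_{t+1}$ be the first symbol $a$ that maximizes the length of the longest suffix of $z_1\cdots z_ta$ lying in $L_{s+t}$. These sequences are uniformly computable, so the set $L'$ of all their blocks is an r.e.\ forward language. It contains $L$, so $K(L)\subset K(L')$.

Fix $n\ge1$. Choose $s_0$ such that $L_s$ and $L$ agree on blocks of length at most $n$ for all $s\ge s_0$. Let $z$ be the sequence built from a pair $(s,w)$. Let $d(t)$ be the largest $j\le\min(n,t)$ such that the suffix of length $j$ of $z_1\cdots z_t$ lies in $L$. We claim that
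\begin{equation}\label{grow}
d(t+1)\ge\min(n,d(t)+1)\qquad\text{if }t\ge|w|\text{ and }s+t\ge s_0.
\end{equation}
Indeed, let $q$ be the suffix of $z_1\cdots z_t$ of length $\min(n-1,d(t))$. Some block $qa$ lies in $L$, and hence in $L_{s+t}$. By maximality and closure under subblocks, $qz_{t+1}\in L_{s+t}$. Its length is at most $n$, so it lies in $L$.

If $s\ge s_0$, then $d(t)=\min(n,t)$ for $t\le|w|$, and by (\ref{grow}) for all $t$. If $s<s_0$, then $|w|<s_0$, and (\ref{grow}) gives $d(t)=n$ for $t\ge s_0+n$. In both cases, every $n$-block of $z$ preceded by at least $s_0$ symbols lies in $L$. Therefore $(L')^{(s_0)}\cap\A^n\subset L$. Since $n$ is arbitrary, (\ref{core}) gives $\B(K(L'))\subset L$, and so $K(L')\subset K(L)$.
\end{proof}

\begin{theorem}\label{recore}
A shift space $X$ is the core of an r.e.\ forward language iff $\T(X)$ is $\Sigma^0_2$.
\end{theorem}
\begin{proof}
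By theorem \ref{reccore} relative to the halting problem, $\T(X)$ is $\Sigma^0_2$ iff $X$ is the core of a $\Delta^0_2$ forward language. Every r.e.\ language is $\Delta^0_2$, and lemma \ref{limit} gives the other direction.
\end{proof}

\subsection{The classes of generated shifts}

We can now state the characterizations, beginning with a single generating step.

\begin{theorem}\label{onestep}
Let $(\C,k)$ be $(\CS,1)$, $(\REC,1)$ or $(\RE,2)$, and let $X$ be a shift space.
\begin{enumerate}
\item $X^\delta$ is generated by a functional shift in $\C$ iff $\T(X)$ is $\Sigma^0_k$.
\item If $X$ has a horseshoe, then $X$ is conjugate to a shift generated by a functional shift in $\C$ iff $\T(X)$ is $\Sigma^0_k$.
\end{enumerate}
In both cases the functional shift can be chosen with entropy $h(X)$.
\end{theorem}
\begin{proof}
By lemmas \ref{nec} and \ref{trapsre}, the set of traps of every member of $G^2(\C)$ is $\Sigma^0_k$. By theorem \ref{tower} this covers all conjugates of members of $G(\C)$. Also, the traps of $X\subset\A^\Z$ are exactly the traps $(n,U)$ of $X^\delta$ with $U\subset\A^n$. This proves necessity.

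If $\T(X)$ is $\Sigma^0_k$, then $X$ is the core of a forward language in $\C$ by theorem \ref{reccore} or \ref{recore}. Now apply theorem \ref{realize}(1) and (2).
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a shift space.
\begin{enumerate}
\item The following are equivalent:
\begin{itemize}
\item[(a)] $X\in G^j(\RE)$ for some $j\ge1$;
\item[(b)] $X\in G^2(\RE)$;
\item[(c)] $X$ is a factor of a shift generated by a functional shift with r.e.\ language;
\item[(d)] $X$ contains a computable point and $\T(X)$ is $\Sigma^0_2$.
\end{itemize}
\item Let $\C$ be $\CS$ or $\REC$. Suppose that $X$ contains a shift space in $\C$, for example a periodic orbit. Then $X\in G^2(\C)$ iff $\T(X)$ is r.e. The direction ``only if'' holds for every $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Theorem \ref{tower} gives the equivalence of (a), (b) and (c). Lemmas \ref{nec} and \ref{trapsre} show that (b) implies (d). Assume (d). By theorem \ref{recore}, $X$ is the core of an r.e.\ forward language. The closure of the $\sigma$-orbit of a computable point of $X$ is a shift space $Y\subset X$ with r.e.\ language. Theorem \ref{realize}(3) gives (b).

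(2) Necessity follows from lemmas \ref{nec} and \ref{trapsre}. Sufficiency follows from theorems \ref{reccore} and \ref{realize}(3).
\end{proof}

With lemma \ref{traplang}, these theorems give criteria in terms of languages alone.

\begin{corollary}
\mbox{}
\begin{enumerate}
\item An irreducible shift space lies in $G^2(\RE)$ iff it has a computable point and a $\Pi^0_2$ language.
\item An irreducible shift space with a horseshoe is conjugate to a member of $G(\CS)$ iff its language is $\Pi^0_1$, and to a member of $G(\RE)$ iff its language is $\Pi^0_2$.
\item If $\B(X)$ is $\Delta^0_2$, then $X^\delta\in G(\RE)$.
\end{enumerate}
\end{corollary}

Neither condition in (d) can be dropped, and the condition on traps cannot be replaced by one saying that the language is $\Pi^0_2$.

\begin{example}
Cenzer, Dashti and King \cite{CDK} constructed a shift space $X\subset\{0,1\}^\Z$ with $\Pi^0_1$ language and no computable point. Then $X^\delta\in G(\RE)$, while $X$ lies in no $G^j(\RE)$.
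\end{example}

\begin{example}\label{periodic}
Let $S\subset\{2,3,\ldots\}$ be $\Pi^0_k$-complete. Let $W_S$ consist of the binary sequences with at most one $1$, together with the shifts of $(10^n)^\infty$ for $n\in S$. This is a countable shift space with a fixed point and a $\Pi^0_k$ language.

Let $U_n$ be the set of $(2n+2)$-blocks of $(10^n)^\infty$. Each of them contains $10^n1$, so it can occur only in a shift of that periodic point. Hence $(2n+2,U_n)$ is a trap iff $n\in S$, and $\T(W_S)$ is not $\Sigma^0_k$.

For $k=2$, the space $W_S$ lies in no $G^j(\RE)$. For $k=1$, it lies in $G^2(\RE)$ but in no $G^j(\REC)$.
\end{example}

\subsection{How far beyond r.e.\ a generated language can be}

For $S\subset\{2,3,\ldots\}$, let $Z_S$ be the binary shift space that forbids all blocks with three $1$'s and all blocks $10^n1$ with $n\notin S$. It has zero entropy. Every point ends in zeros, so $(n,U)$ is a trap iff $0^n\in U$ and (T2) holds. Condition (T2) says that certain finitely many blocks are outside the language. Hence $\T(Z_S)$ is $\Sigma^0_k$ whenever $S$ is $\Pi^0_k$.

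\begin{corollary}\label{binary}
The language of $X_\F$ is $\Pi^0_1$ if $\F\in\REC$, and is $\Pi^0_2$ if $\F\in\RE$. There are functional shifts $\F_1\in\CS$ and $\F_2\in\RE$ on $\{0,1\}$, both of zero entropy, such that $\B(X_{\F_k})$ is $\Pi^0_k$-complete.
\end{corollary}
\begin{proof}
The upper bounds follow from theorem \ref{main} and lemma \ref{traplang}.

Let $S$ be $\Pi^0_k$-complete. Then $Z_S=K(L)$, with $L\in\CS$ if $k=1$ and $L\in\RE$ if $k=2$. Replacing $L$ by some $L^{(N)}$, which stays in the same class, we may assume that $11\notin L$. For $x\in\widehat L$, put $y_i=0$ if $x_i=1$, and $y_i=1$ otherwise. Apply lemma \ref{tracks} with $m=1$ to the set of these pairs. We get a factor $\F_k$ of $\widehat L$ that generates $Z_S\cup Y$, where $00$ does not occur in $Y$. Thus, for $n\ge2$, the block $10^n1$ lies in $\B(X_{\F_k})$ iff $n\in S$. Finally $h(\F_k)=0$ by lemma \ref{entropy}.
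\end{proof}

In particular, the theorem that functional shifts of bijections preserve context sensitivity \cite[theorem 4.8]{NH} fails for general maps.

\begin{corollary}\label{strict}
For $\C=\CS$, $\REC$ and $\RE$,
\[
\C\subsetneq G(\C)\subsetneq G^2(\C)=G^3(\C)=\cdots.
\]
Moreover, some member of $G^2(\CS)$ is not conjugate to any member of $G(\RE)$.
\end{corollary}
\begin{proof}
By theorem \ref{tower} and corollary \ref{binary}, only the last assertion remains. Let $S$ be $\Pi^0_1$-complete. Then $Z_S\in G^2(\CS)$ by theorem \ref{main}(2).

Suppose that $X_\F$ is conjugate to $Z_S$, with $\F\in\RE$. Any two points of $Z_S$ agree at all sufficiently negative coordinates, so the same holds in $X_\F$. By lemma \ref{orbits}, each $f\in\F$ has a unique orbit. The map sending $f$ to its orbit has a closed graph, so it is continuous. It commutes with $\sigma$, so it is a factor code by the Curtis--Hedlund--Lyndon theorem \cite{LM}. Then $\B(Z_S)$ is r.e., and so is $S$, a contradiction.
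\end{proof}

\section{Discussion}\label{s:disc}

The table summarizes the bounds. The middle column is an exact criterion in the situations of theorems \ref{onestep} and \ref{main}, and every bound in the last column is attained.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Language of $\F$ & Traps of $X_\F$ & Language of $X_\F$\\
\hline
context sensitive & $\Sigma^0_1$ & $\Pi^0_1$\\
recursive & $\Sigma^0_1$ & $\Pi^0_1$\\
r.e. & $\Sigma^0_2$ & $\Pi^0_2$\\
\hline
\end{tabular}
\end{center}
The proof of theorem \ref{main}(1) relativizes. Thus, for every $k\ge1$, functional shifts with $\Sigma^0_k$ languages generate in two steps exactly the spaces that have a $\Delta^0_k$ point and a $\Sigma^0_{k+1}$ set of traps.

Namikawa and Hashimoto observed that entropy and language complexity can move in opposite directions under generation. By theorem \ref{onestep}, the rise in language complexity needs no loss of entropy. By theorem \ref{tower}, it also does not accumulate when rules for changing the rules are stacked on one another.

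The sharp rise begins at the context sensitive level, since context free languages are preserved \cite[theorem 4.7]{NH}. The explanation offered there is that a past of bounded length decides membership in $\B(X_\F)$ \cite[lemma 4.6]{NH}. That lemma is false as stated. Let $L$ be the context free language of all subblocks of the blocks $0^n10^n10^j$, and take $\F$ from theorem \ref{realize}(1). Its language is context free. The block $10^n1$ has a past of length $n$ in a finite solution, but it is not in $\B(X_\F)$. The preservation theorem is nevertheless correct. The forward language in lemma \ref{nec} is context free when $\B(\F)$ is. By (\ref{core}), the language of its core consists of the suffixes of infinitely many of its blocks. This is the mirror image of a centre in the sense of Boasson and Nivat, and centres of context free languages are context free \cite{BN}.

Two questions are not settled here. The first is to characterize a single generating step for spaces with neither a sink nor a horseshoe. Corollary \ref{strict} shows that a further condition is needed. The second is to characterize $G^2(\CS)$ and $G^2(\REC)$ among spaces that contain no shift space of the respective class.

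\section{Conclusion}

The shift spaces obtained by repeated generation from functional shifts with r.e.\ languages are exactly those with a computable point and a $\Sigma^0_2$ set of traps. Two steps are sufficient and can be necessary. For spaces with a sink, and up to conjugacy for spaces with a horseshoe, one step at equal entropy is enough. In those families, context sensitive and recursive rules have the same power: they generate exactly the spaces whose traps are r.e.

\appendix
\section{Review of the arithmetical hierarchy}\label{app}

A set of finite objects is $\Sigma^0_1$ if it is r.e. It is $\Pi^0_k$ if its complement is $\Sigma^0_k$, and it is $\Sigma^0_{k+1}$ if it is a projection of a $\Pi^0_k$ set. It is $\Delta^0_k$ if it is both $\Sigma^0_k$ and $\Pi^0_k$. These classes are closed under computably bounded quantifiers. A $\Pi^0_k$ set is \emph{complete} if every $\Pi^0_k$ set reduces to it by a computable many-one reduction. Complete sets exist and are not $\Sigma^0_k$.

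We use two standard results \cite{Soare}. By Post's theorem, the $\Sigma^0_2$ sets are those r.e.\ in the halting problem, and the $\Delta^0_2$ sets are those recursive in it. By Shoenfield's limit lemma, the $\Delta^0_2$ sets are the pointwise limits of uniformly recursive sequences of sets.

A language is context sensitive iff a nondeterministic Turing machine accepts it in linear space \cite{Kuroda}. As usual, the empty block is ignored in this statement.

\end{document}
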